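\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{defn}[lem]{Definition}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{obs}[lem]{Observation}
\newtheorem{quest}[lem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\CFI}{\mathbf{CFI}}
\newcommand{\dom}{\mathbf{dom}}

\title{Averaging in Cohomological Weisfeiler-Leman:\\
A Short Proof for Cai-F\"urer-Immerman Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cai-F\"urer-Immerman (CFI) structures over the rings $\Z_q$ are standard hard
instances for efficient approximations to structure isomorphism. They defeat both the
Weisfeiler-Leman algorithm and rank logic. \'O~Conghaile proved that his cohomological
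$k$-Weisfeiler-Leman algorithm tells them apart, for one value of $k$ which depends
neither on $q$ nor on the base graph. His proof passes through logical interpretations,
constraint satisfaction and the cohomology of quantum contextuality. In this paper, we
prove the theorem from the definitions in under a page. We average the local images of
the zero element of each gadget, and check that translation by these averages is an
isomorphism. The proof gives the optimal value $k=2$ and applies to every modulus $q$
and every pair of twists.
\end{abstract}

\section{Introduction}

Structure isomorphism (SI) asks whether two finite relational structures satisfy
$A\cong B$, and constraint satisfaction (CSP) asks whether there is a homomorphism
$A\to B$. The $k$-Weisfeiler-Leman\footnote{As in~\cite{oc}, the parameter $k$ bounds
the size of the domain of a partial map. It counts pebbles, and exceeds the usual
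Weisfeiler-Leman dimension by one.} and $k$-consistency algorithms approximate these
problems by inspecting partial maps defined on at most $k$ elements.

Linear equations are the classical obstacle for such algorithms. Cai, F\"urer and
Immerman~\cite{cfi} encoded equations over $\Z_2$ in graphs to show that no fixed level
of Weisfeiler-Leman decides isomorphism. Lichter~\cite{lich} used a version of their
construction over the rings $\Z_{2^i}$ to separate rank logic from \texttt{PTIME}, and
Dawar, Gr\"adel and Lichter~\cite{dgl} extended this to linear algebraic logic.

\'O~Conghaile~\cite{oc} strengthened both algorithms by requiring each partial map to
extend to a compatible family of formal integer combinations of partial maps; see also
Abramsky's notes~\cite{abr}. The resulting relations are written $\equiv^{\Z}_k$ and
$\to^{\Z}_k$. His main theorem~\cite[Theorem~12]{oc} provides a single $k$ for which
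$\equiv^{\Z}_k$ agrees with $\cong$ on all pairs $\CFI_q(G,g)$, $\CFI_q(G,h)$, where $q$
is a prime power, $G$ is an ordered graph and $\sum g=0$.

The proof in~\cite{oc} is a chain of reductions. The classification of CFI structures
is used to express the problem as a linear system. This system has an equation of
length $\deg(x)$ at each vertex $x$, so it is rewritten with slack variables and then
defined by a logical interpretation. Next, $\equiv^{\Z}_k$ is shown to survive
interpretations, with a loss in $k$, by means of a lemma of Hella~\cite{hella}. Finally,
transitivity of $\to^{\Z}_k$ reduces the claim to a theorem on equations over rings,
which is derived from two results on quantum contextuality~\cite{amb,abklm}. We know of
no other proof in the literature, and the recent paper of Gkantzounis~\cite{gk} quotes
the theorem in its original form.

In the present paper, we dispense with all of these steps and write down the
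isomorphism. The point is that the solutions of the long equation at $x$ are precisely
the elements of the gadget at $x$, and they form a group. An integer combination of
such elements therefore solves the long equation automatically. What remains is one
equation per edge, and each of these involves just two elements of the structure. This
gives the theorem with $k=2$, without any condition on $q$ or on $\sum g$.

The two devices we use are known. Evaluating a formal integer combination inside an
abelian group is the standard way to round the affine integer relaxation of a CSP; see
Barto, Bul\'in, Krokhin and Opr\v{s}al~\cite{bbko}, and Lichter and Pago~\cite{lp} for
abelian coset constraints. It also underlies the result of Abramsky, Barbosa, Kishida,
Lal and Mansfield~\cite{abklm} invoked in~\cite{oc}. Translating gadgets is the usual
way to build isomorphisms of CFI structures~\cite{cfi,bg17,lich}. The closest earlier
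work on SI is that of Berkholz and Grohe~\cite{bg15,bg17}, whose Diophantine test
distinguishes coloured CFI graphs modulo any prime. They report a proof for direct
products of groups of prime order, and state the case of other abelian groups as a
suspicion~\cite[Section~1]{bg17}. Our contribution is to apply the rounding directly to
the local isomorphisms, with the gadgets themselves as the groups, so that no reduction
to a CSP is needed.

Section~\ref{sec:back} defines the algorithms and the structures.
Section~\ref{sec:avg} introduces averages. Section~\ref{sec:main} proves the main
theorem, and Section~\ref{sec:conc} closes with a question. The appendix proves some
supplements on which the main theorem does not depend. No proof in this paper relies on
a cited result.

\section{Background and definitions}\label{sec:back}

This section recalls the notions from~\cite{oc} that appear in our statements.

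\subsection{Presheaves \& $\Z$-extendability}

Let $A$ and $B$ be finite structures over a common finite relational signature, and let
$k\geq1$. We write $A^{\leq k}$ for the set of subsets of $A$ with at most $k$ elements,
including $\emptyset$. A partial function from $A$ to $B$ is a \emph{partial
homomorphism} if it preserves every related tuple inside its domain. It is a
\emph{partial isomorphism} if, in addition, it is injective and its inverse is a partial
homomorphism. Those with domain in $A^{\leq k}$ make up the presheaves
$\mathcal{H}_k(A,B)$ and $\mathcal{I}_k(A,B)$ respectively.

A \emph{subpresheaf} $\Sh$ of either is a set of these maps which is closed under
restriction, and $\Sh(U)$ denotes its members with domain $U$. Every non-empty
subpresheaf contains the empty map $\epsilon$.

A \emph{$\Z$-linear global section} $r$ of $\Sh$ is a family of formal sums
$r_U=\sum_{s\in\Sh(U)}\alpha_s s$ with integer coefficients, one for each
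$U\in A^{\leq k}$, which is compatible with restriction. Explicitly,
\begin{equation}\label{eq:compat}
  \alpha_{s'}=\sum_{s\in\Sh(U),\ s|_{U'}=s'}\alpha_s
  \qquad\text{for all } U'\subseteq U\in A^{\leq k}\text{ and } s'\in\Sh(U').
\end{equation}
A map $s\in\Sh(U)$ is \emph{$\Z$-extendable} in $\Sh$ if $r_U=s$ for some such $r$.

\subsection{Cohomological algorithms}

\begin{defn}\label{def:alg}
We write $A\equiv^{\Z}_k B$ if there is a non-empty subpresheaf
$\Sh\subseteq\mathcal{I}_k(A,B)$ in which every $s$ has the following two properties.
\begin{itemize}
  \item \textbf{Bijective forth.} If $|\dom(s)|<k$, there is a bijection
  $\beta\colon A\to B$ such that $s\cup\{(a,\beta(a))\}\in\Sh$ for all $a\in A$.
  \item \textbf{$\Z$-bi-extendability.} The map $s$ is $\Z$-extendable in $\Sh$, and
  $s^{-1}$ is $\Z$-extendable in $\Sh^{-1}=\{u^{-1}\mid u\in\Sh\}$.
\end{itemize}
The relation $A\to^{\Z}_k B$ is defined in the same way, except that
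$\Sh\subseteq\mathcal{H}_k(A,B)$, that $\beta$ may be any function (the \textbf{forth}
property), and that nothing is required of $s^{-1}$. In both cases we call $\Sh$ a
\emph{witness}.
\end{defn}

In~\cite{oc}, cohomological $k$-Weisfeiler-Leman and cohomological $k$-consistency start
from $\mathcal{I}_k$ and $\mathcal{H}_k$, repeatedly delete maps that violate these
conditions, and accept if the greatest fixpoint is non-empty. This is the same
definition. A non-empty fixpoint is a witness, and no member of a witness is ever
deleted, because the conditions on $s$ remain true when $\Sh$ is enlarged.

\begin{obs}\label{obs:sound}
If $A\to B$ then $A\to^{\Z}_k B$, and if $A\cong B$ then $A\equiv^{\Z}_k B$.
\end{obs}

\begin{proof}
Given a homomorphism or isomorphism $f$, take $\Sh(U)=\{f|_U\}$, $\beta=f$ and
$r_U=f|_U$. For an isomorphism, the restrictions of $f^{-1}$ serve likewise for
$\Sh^{-1}$.
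\end{proof}

\subsection{CFI structures}

Let $q\geq2$ be an integer, let $G=(V,E)$ be a finite simple graph with a linear order
$<$ on $V$, and let $g\colon E\to\Z_q$. The \emph{gadget} of a vertex $x$ with
neighbourhood $N(x)$ is the abelian group
\[
  A_x=\Big\{a\in\Z_q^{N(x)} \ \Big|\ \sum_{y\in N(x)}a(y)=0\Big\},
\]
whose zero we call $0_x$. The universe of $\CFI_q(G,g)$ is the disjoint union of the
gadgets. Its relations are ${\prec}=\bigcup_{x<y}A_x\times A_y$ and
\begin{align*}
  R_I&=\bigcup\,\{(a,a',b)\in A_x\times A_x\times A_y \mid a(y)=a'(y)\},\\
  R_C&=\bigcup\,\{(a,a',b)\in A_x\times A_x\times A_y \mid a(y)=a'(y)+1\},\\
  R_{E,c}&=\bigcup\,\{(a,b)\in A_x\times A_y \mid a(y)+b(x)=c+g(\{x,y\})\}
  \qquad(c\in\Z_q),
\end{align*}
where each union runs over the ordered pairs $(x,y)$ of adjacent vertices. Only the
relations $R_{E,c}$ depend on $g$. The structure has the \emph{CFI property} if
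$\sum g=\sum_{e\in E}g(e)$ is zero.

\section{Averages of local homomorphisms and isomorphisms}\label{sec:avg}

Every witness has a $\Z$-linear global section extending $\epsilon$. Its coefficients
may be negative, but they can still be used as the weights of an average.

\begin{lem}\label{lem:avg}
Let $r_U=\sum_{s\in\Sh(U)}\alpha_s s$ be a $\Z$-linear global section of a subpresheaf
$\Sh\subseteq\mathcal{H}_k(A,B)$, with $r_\emptyset=\epsilon$.
\begin{enumerate}
  \item[(a)] For every $U\in A^{\leq k}$ we have $\sum_{s\in\Sh(U)}\alpha_s=1$.
  \item[(b)] Let $a\in A$, and suppose that all values taken at $a$ by members of $\Sh$
  lie in an abelian group $M$. Then the \emph{average}
  \[
    \bar r(a)=\sum_{s\in\Sh(U)}\alpha_s\,s(a)\ \in M
  \]
  is the same for all $U\in A^{\leq k}$ containing $a$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is \eqref{eq:compat} with $U'=\emptyset$. For (b), collect the terms with the
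same restriction to $\{a\}$. By \eqref{eq:compat}, the sum becomes
$\sum_{s'\in\Sh(\{a\})}\alpha_{s'}\,s'(a)$, which does not involve $U$.
\end{proof}

\section{The effectiveness of averaging in CSP and SI}\label{sec:main}

We now apply Lemma~\ref{lem:avg} twice. The two applications are independent of each
other.

\subsection{Averaging solves affine CSPs}

As an illustration, we first recover the theorem on rings~\cite[Theorem~8]{oc}. The
argument is the known rounding of the affine relaxation~\cite{bbko}, written in the
present notation.

\begin{theor}\label{thm:rings}
Let $B$ be a structure whose universe is a finite ring, and each of whose relations is
the solution set of an equation $\sum_{i=1}^m b_ix_i=d$ with $m\leq k$. Then
$A\to^{\Z}_k B\iff A\to B$ for all $A$.
\end{theor}

\begin{proof}
One direction is Observation~\ref{obs:sound}. For the other, take a witness $\Sh$ and a
section $r$ extending $\epsilon$, and average in $(B,+)$. Let $(a_1,\dots,a_m)$ be a
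related tuple of $A$ with equation $\sum_i b_ix_i=d$, and put $U=\{a_1,\dots,a_m\}$.
By Lemma~\ref{lem:avg},
\[
  \sum_i b_i\,\bar r(a_i)=\sum_{s\in\Sh(U)}\alpha_s\sum_i b_i\,s(a_i)
  =\sum_{s\in\Sh(U)}\alpha_s\,d=d .
\]
So $\bar r\colon A\to B$ is a homomorphism.
\end{proof}

\subsection{Cohomological $2$-Weisfeiler-Leman decides CFI isomorphism}

We come to the main theorem. It contains~\cite[Theorem~12]{oc}, which asserts the same
equivalence for some fixed $k$ when $q$ is a prime power and $\sum g=0$.

\begin{theor}\label{thm:main}
For all integers $k,q\geq2$, every ordered graph $G=(V,E)$ and all
$g,h\colon E\to\Z_q$,
\[
  \CFI_q(G,g)\equiv^{\Z}_k\CFI_q(G,h)\iff\CFI_q(G,g)\cong\CFI_q(G,h).
\]
\end{theor}

\begin{proof}
The implication from right to left is Observation~\ref{obs:sound}. For the converse,
let $\Sh$ be a witness.

\medskip\noindent\textbf{Step 1: Members of $\Sh$ keep each element in its gadget.}
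Suppose that $s\in\Sh$ and $s(a)=b$. Then $\{(a,b)\}\in\Sh$. As $k\geq2$, the bijective
forth property gives a bijection $\beta$ such that $\{(a,b),(a',\beta(a'))\}$ is a
partial isomorphism for every $a'$. Hence $a'\prec a\iff\beta(a')\prec b$, and so $a$
and $b$ have equally many $\prec$-predecessors. In both structures an element of $A_x$
has $\sum_{y<x}|A_y|$ predecessors. This number increases strictly with $x$, since
gadgets are non-empty. So $a$ and $b$ lie in the same gadget.

\medskip\noindent\textbf{Step 2: Averaging the images of the zeros.}
Let $r_U=\sum_{s\in\Sh(U)}\alpha_s s$ be a $\Z$-linear global section extending
$\epsilon$. By Step~1, all images of $0_x$ lie in the group $A_x$, so we may define
\[
  t_x=\bar r(0_x)\in A_x\qquad(x\in V).
\]
Let $e=\{x,y\}$ be an edge and put $U=\{0_x,0_y\}$. In $\CFI_q(G,g)$ the pair
$(0_x,0_y)$ belongs to $R_{E,c}$ for $c=-g(e)$. Every $s\in\Sh(U)$ sends it to a pair in
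$A_x\times A_y$ which belongs to $R_{E,c}$ in $\CFI_q(G,h)$, that is,
\[
  s(0_x)(y)+s(0_y)(x)=h(e)-g(e).
\]
Multiply by $\alpha_s$ and sum over $s\in\Sh(U)$. Using Lemma~\ref{lem:avg}(b) on the
left and Lemma~\ref{lem:avg}(a) on the right, we obtain
\begin{equation}\label{eq:edge}
  t_x(y)+t_y(x)=h(e)-g(e).
\end{equation}

\medskip\noindent\textbf{Step 3: Translating by the averages.}
Define $f(a)=a+t_x$ for $a\in A_x$. Since $t_x\in A_x$, the map $f$ permutes each
gadget, so it is a bijection which preserves and reflects $\prec$. It leaves the
differences $a(y)-a'(y)$ within a gadget unchanged, so it preserves and reflects $R_I$
and $R_C$. Finally, for an edge $e=\{x,y\}$ and $(a,b)\in A_x\times A_y$,
equation~\eqref{eq:edge} gives
\[
  f(a)(y)+f(b)(x)-h(e)=a(y)+b(x)-g(e).
\]
So $(a,b)\in R_{E,c}$ in $\CFI_q(G,g)$ if and only if $(f(a),f(b))\in R_{E,c}$ in
$\CFI_q(G,h)$. Thus $f$ is an isomorphism.
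\end{proof}

The comparison with rank logic in~\cite{oc} uses the fact that the CFI property is
invariant under $\equiv^{\Z}_k$ across a whole class of base graphs. This follows by
summing~\eqref{eq:edge} over the edges. Note that $q$ is determined by the signature.

\begin{cor}\label{cor:prop}
Let $k\geq2$ and let $G$ and $H$ be ordered graphs. If
$\CFI_q(G,g)\equiv^{\Z}_k\CFI_q(H,h)$, then $G$ and $H$ are isomorphic as ordered graphs
and $\sum g=\sum h$.
\end{cor}

\begin{proof}
See Appendix~\ref{sec:app}.
\end{proof}

We finish the section by noting that the value $k=2$ cannot be lowered.

\begin{prop}\label{prop:sharp}
We have $\CFI_q(G,g)\equiv^{\Z}_1\CFI_q(G,h)$ for all $g$ and $h$. Hence the equivalence
in Theorem~\ref{thm:main} fails at $k=1$, for suitable $g$ and $h$, on every graph with
an edge.
\end{prop}

\begin{proof}
See Appendix~\ref{sec:app}.
\end{proof}

\section{Conclusions \& future work}\label{sec:conc}

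We have shown that an isomorphism of CFI structures can be read off from any witness of
$\equiv^{\Z}_2$. The proof uses only a small part of the algorithm. The bijective forth
property identifies the gadgets, and a single integer solution extending the empty map
supplies the translations.

\medskip\noindent\textbf{Cohomology without an order}:
The order on $G$ is used only in Step~1, to place all images of an element in one
group. Without it, the images may be spread over several gadgets, and their average is
undefined. Gkantzounis~\cite{gk} has shown that no fixed $k$ makes $\equiv^{\Z}_k$ agree
with isomorphism on all graphs. Our argument does not settle the following intermediate
case.

\begin{quest}
Is there a $k$ for which Theorem~\ref{thm:main} remains true, for all $q$, $G$, $g$ and
$h$, after the relation $\prec$ is removed from both structures?
\end{quest}

\appendix

\section{Proofs omitted from Section~\ref{sec:main}}\label{sec:app}

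\begin{proof}[Proof of Corollary~\ref{cor:prop}]
Let $\Sh$ be a witness. As in Step~1, its members preserve the number of
$\prec$-predecessors. The bijective forth property at $\epsilon$ then shows that the
same predecessor counts occur in the two structures. In each structure these counts
correspond one-to-one, in increasing order, to the vertices of the base graph. So we
may identify the ordered vertex sets of $G$ and $H$, and members of $\Sh$ send the
gadget of $x$ into the gadget of $x$.

For distinct vertices $x$ and $y$, two applications of the bijective forth property
give a member of $\Sh$ with domain $\{0_x,0_y\}$. In either structure, two elements are
related by some $R_{E,c}$ exactly when their gadgets belong to adjacent vertices. Hence
$G=H$. Step~2 now applies, and summing~\eqref{eq:edge} over all edges gives
\[
  \sum h-\sum g=\sum_{\{x,y\}\in E}\big(t_x(y)+t_y(x)\big)
  =\sum_{x\in V}\ \sum_{y\in N(x)}t_x(y)=0,
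\]
because each $t_x$ lies in $A_x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
The two structures have the same universe, and every related tuple of either meets two
different gadgets. So the restrictions of the identity map to sets of size at most one
are partial isomorphisms. They form a witness $\Sh=\Sh^{-1}$ for $k=1$, with
$\beta=\mathrm{id}$ and $r_U=\mathrm{id}|_U$.

If $G$ has an edge, take $g=0$, and let $h$ be $1$ on that edge and $0$ elsewhere. Then
$\sum g\neq\sum h$, so the structures are not isomorphic, by
Observation~\ref{obs:sound} and Corollary~\ref{cor:prop}.
\end{proof}

\end{document}
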